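\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Closed ideals of $A^+$]{Two short proofs on closed ideals of\\
absolutely convergent Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A^+$ be the algebra of power series with summable coefficients, viewed
inside the Wiener algebra of the circle. Bennett and Gilbert conjectured that a
closed ideal of $A^+$ is determined by its inner factor and by the closed ideal
it generates in the Wiener algebra. Esterle, Strouse and Zouakia proved this
when the boundary zeros lie in the Cantor set of ratio $1/p$, and Esterle found
a counterexample whose zeros form a Kronecker set. We give short and complete
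proofs of both theorems, using only textbook results.
\end{abstract}

\maketitle

\section{Introduction}

Write $D$ for the open unit disk and $\Gamma$ for its boundary. The Wiener
algebra $A(\Gamma)$ consists of the continuous functions on $\Gamma$ with
$\|f\|=\sum_n|\hat f(n)|<\infty$. Those whose coefficients of negative index
vanish form the subalgebra $A^+=A(\Gamma)\cap H^\infty$, and we regard them as
functions on $\overline D$. It contains the algebra $A^\infty$ of holomorphic
functions on $D$ all of whose derivatives extend continuously to $\overline D$.

Three objects are attached to a closed ideal $I\neq\{0\}$ of $A^+$: its set
$h(I)$ of common zeros in $\overline D$, the greatest common inner divisor $S_I$
of its elements, and the smallest closed ideal $I^A$ of $A(\Gamma)$ containing
it. Kahane \cite{Ka} and Bennett and Gilbert \cite{BG} determined the ideals for
which $h(I)$ is at most countable, and the following general formula was
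proposed in \cite{BG}.

\begin{conjecture}
$I=I^A\cap S_IH^\infty$.
\end{conjecture}

The inclusion $\subseteq$ is obvious. For $0<\xi<\frac12$ put
\[
E_\xi=\Big\{\exp\Big(2\pi i(1-\xi)\sum_{k\ge0}\varepsilon_k\xi^k\Big):
\varepsilon_k\in\{0,1\}\Big\}.
\]
A closed set $E\subseteq\Gamma$ is a \emph{Kronecker set} if the functions
$z^n$, $n\in\mathbb Z$, are uniformly dense among the continuous unimodular
functions on $E$. This note gives simpler proofs of the two main results
announced by Esterle, Strouse and Zouakia in \cite{ESZ1}.

\begin{theorem}[\cite{ESZ2}]\label{pos}
Conjecture 1 holds for every closed ideal $I$ of $A^+$ such that
$h(I)\cap\Gamma\subseteq E_{1/p}$ for some integer $p\ge3$.
\end{theorem}

\begin{theorem}[\cite{E}]\label{neg}
Conjecture 1 fails for some closed ideal $I$ of $A^+$ such that $S_I=1$ and
$h(I)$ is a Kronecker set.
\end{theorem}

Our comparison with the original proofs rests on their outline in \cite{ESZ1}.
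For Theorem \ref{pos}, one first studies the hull and the singular inner factor
of the division ideal $I(f)=\{g\in A^+:fg\in I\}$. One then applies a separate
theorem on ideals without inner factor, which draws on work of Atzmon, Matheson,
and Taylor and Williams; see \cite[Theorems 2.1 and 2.2]{ESZ1}. We replace both
steps by one computation, in which the inner factor of $I(f)$ never appears.

That computation belongs to the classical resolvent method of Beurling, Carleman
and Domar. The closest version we know is that of Bouya \cite[\S3]{B}, for a
different algebra. It combines an estimate outside $D$ due to Taylor and
Williams \cite[Lemmas 5.8 and 5.9]{TW} with an integral formula from
\cite[Lemma 2.4]{ESZ2}, and we reprove both. It also uses ideals of the disk
algebra, and division by inner functions within the algebra, which is not
possible in $A^+$. Our change is to divide the resolvent identity by $S_I$ and
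to carry the estimate across the circle. Density in $H^2$ then disposes of the
Blaschke factor and the singular factor together.

The original proof of Theorem \ref{neg} uses a construction related to Kaufman's
\cite{Kau} inside an arbitrary set of multiplicity, Varopoulos's theorem that
Kronecker sets obey spectral synthesis, and a $w^*$-density theorem for Helson
sets. We keep Esterle's idea of a distribution whose coefficients decay on one
side. We obtain it by repeatedly multiplying a measure by a Runge polynomial and
truncating. A direct construction of a function in
$(I^A\cap A^+)\setminus I$ then makes the two theorems unnecessary.

Apart from Runge's theorem and the basics of Banach algebras and Hardy spaces,
we use the following three facts.

\begin{itemize}
\item[(B)] A nonzero linear subspace of $H^2$ that is stable under
multiplication by $z$ and has no nonconstant common inner divisor is dense in
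$H^2$ (Beurling; see \cite[Chapter 7]{Hof}).
\item[(W)] A closed ideal of $A(\Gamma)$ contains every element of $A(\Gamma)$
that vanishes near the set of common zeros of the ideal (Wiener; see
\cite[Chapter VIII]{Kat}).
\item[(D)] A distribution on $\Gamma$ annihilates every smooth function that
vanishes with all its derivatives on the support of the distribution
\cite[Theorem 2.3.3]{Hor}.
\end{itemize}

\section{Division ideals and flat functions}

In this section $E\subseteq\Gamma$ is a nonempty closed set of measure zero, and
$d(\lambda)=\dist(\lambda,E)$ for $\lambda\in\mathbb C$. The first conclusion of
the next lemma is the Taylor--Williams estimate. The same argument gives the
second.

\begin{lemma}\label{growth}
Let $F$ be holomorphic on $\mathbb C\setminus E$ and let $0\ne v\in H^\infty$.
Suppose that
\[
|F(\lambda)|\le\frac{C}{|\lambda|-1}\quad(|\lambda|>1),\qquad
|v(\lambda)F(\lambda)|\le\frac{C}{1-|\lambda|}\quad(|\lambda|<1).
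\]
Then $d^3F$ is bounded on $\{1\le|\lambda|\le2\}\setminus E$, and $d^3vF$ is
bounded on $D$.
\end{lemma}

\begin{proof}
We may assume $|v|\le1$ and $C\ge1$. Since $\log|v|$ is area integrable on $D$,
the hypotheses show that $\log^+|F|$ is area integrable on $\{|\lambda|\le5\}$.
The sub-mean value inequality on the disk of center $\lambda$ and radius
$d(\lambda)$ gives a constant $M>0$ with
\begin{equation}\label{crude}
\log|F(\lambda)|\le M\,d(\lambda)^{-2}\qquad(|\lambda|\le2,\ \lambda\notin E).
\end{equation}

Fix such a $\lambda$ and let $t=d(\lambda)/10\le0.3$. If
$\big|\log|\lambda|\big|\ge t^3$, then $\big|1-|\lambda|\big|\ge t^3/2$ and the
hypotheses give the required bound. Otherwise write $\lambda=\zeta e^{-tx}$ with
$0<x\le t^2$, where $\zeta$ and an auxiliary function $\Phi$ are chosen as
follows:
\[
\begin{array}{lll}
|\zeta|=e^{t^3},&\Phi(w)=F(\zeta e^{-tw})&\text{if }|\lambda|\ge1,\\[2pt]
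|\zeta|=1,&\Phi(w)=(vF)(\zeta e^{-tw})&\text{if }|\lambda|<1.
\end{array}
\]
Let $Q$ be the rectangle $0<\re w<1$, $|\operatorname{Im}w|<1$. For
$w\in\overline Q$, the point $\zeta e^{-tw}$ has modulus less than $2$ and lies
within $2(e^{\sqrt2\,t}-1)\le4t$ of $\lambda$, so its distance to $E$ exceeds
$t$. Hence $\Phi$ is holomorphic on $Q$, and $\log|\Phi|\le Mt^{-2}$ there by
\eqref{crude}.

Suppose that $\limsup|\Phi|\le K$ at each point of the side $\re w=0$, where
$K\ge1$. The harmonic function $\re(2w-w^2)$ is nonnegative on that side and at
least $1$ on the other three. By the maximum principle,
\[
\log|\Phi(w)|\le\log K+Mt^{-2}\re(2w-w^2)\qquad(w\in Q),
\]
and in particular $|\Phi(x)|\le Ke^{2M}$.

If $|\lambda|\ge1$, the hypothesis allows $K=Ct^{-3}$. This proves the first
assertion, so $|F|\le C_1d^{-3}$ on $\Gamma\setminus E$ for some $C_1\ge1$. If
$|\lambda|<1$, the side $\re w=0$ is mapped into $\Gamma$. We may therefore take
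$K=C_1t^{-3}$, which proves the second assertion.
\end{proof}

\begin{theorem}\label{div}
Let $I\ne\{0\}$ be a closed ideal of $A^+$ with $h(I)\cap\Gamma\subseteq E$, and
let $f\in A^+\cap S_IH^\infty$. If $g\in A^+$ and $g=O(d^3)$ on $\overline D$,
then $fg\in I$.
\end{theorem}

\begin{proof}
We may assume $I\neq A^+$. Let $\pi:A^+\to A^+/I$ be the quotient map, and let
$\ell$ be a continuous linear functional on $A^+/I$. We write $\ell(u)$ for
$\ell(\pi(u))$, and we must show that $\ell(fg)=0$. The spectrum of $\pi(z)$ is
$h(I)$, so
\[
F(\lambda)=\ell\big((\lambda-\pi(z))^{-1}\pi(f)\big)
\]
is holomorphic off $h(I)$. Outside $\overline D$ we have
\begin{equation}\label{ext}
F(\lambda)=\sum_{n\ge0}\ell(z^nf)\lambda^{-n-1},\qquad
|F(\lambda)|\le\frac{\|\ell\|\,\|f\|}{|\lambda|-1}.
\end{equation}

For $u\in A^+$ and $\lambda\in D$ put $u_\lambda=(u-u(\lambda))/(z-\lambda)$.
Expanding $u$ in powers of $z$ shows that $u_\lambda\in A^+$ depends
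holomorphically on $\lambda$, and that $\|u_\lambda\|\le\|u\|/(1-|\lambda|)$.
Moreover,
\[
(\lambda-z)\big(f(\lambda)u_\lambda-u(\lambda)f_\lambda\big)
=u(\lambda)f-f(\lambda)u.
\]
If $u\in I$, the last term vanishes modulo $I$, and we get
$u(\lambda)F(\lambda)=f(\lambda)\ell(u_\lambda)-u(\lambda)\ell(f_\lambda)$.
Divide by $S_I(\lambda)$ and write $v=u/S_I$:
\begin{equation}\label{int}
v(\lambda)F(\lambda)=(f/S_I)(\lambda)\,\ell(u_\lambda)-v(\lambda)\,\ell(f_\lambda)
\qquad(\lambda\in D\setminus h(I)).
\end{equation}
The right side is holomorphic on $D$ and is $O(1/(1-|\lambda|))$. By (B), the
space $V=\{u/S_I:u\in I\}\subseteq H^\infty$ is dense in $H^2$. In particular
its elements have no common zero in $D$. So \eqref{int} shows that $F$ extends
over the discrete set $h(I)\cap D$, and is thus holomorphic on
$\mathbb C\setminus E$.

Lemma \ref{growth} now applies for each nonzero $v\in V$. It shows that $gF$ is
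bounded on $\Gamma\setminus E$ and that $gvF\in H^\infty$. Hence
$\int_\Gamma gvF\,dz=0$ for all $v\in V$. Letting $v\to1$ in $H^2$, we obtain
$\int_\Gamma gF\,dz=0$.

Finally, $d(rz)\ge d(z)$ for $z\in\Gamma$ and $1<r\le2$, so $g(z)F(rz)$ is
bounded uniformly in $z$ and $r$. By \eqref{ext} and dominated convergence,
\[
\ell(fg)=\lim_{r\downarrow1}\sum_{n\ge0}\frac{\hat g(n)\ell(z^nf)}{r^{n+1}}
=\lim_{r\downarrow1}\frac1{2\pi i}\int_\Gamma g(z)F(rz)\,dz=0.\qedhere
\]
\end{proof}

We also need a function $g$ to which this applies. The next lemma is a special
case of a known result \cite{C,TW}, and a standard explicit formula proves it.

\begin{lemma}\label{flat}
If $E\subseteq E_\xi$, there is an outer function $g\in A^\infty$, with no zero
in $\overline D\setminus E$, such that $g^{(k)}=O(d^m)$ on $\overline D$ for all
$k,m\ge0$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1)$ and $q$ with $2<q<\xi^{-\beta}$, and define $\alpha>0$ by
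$\xi^\alpha=q\xi^\beta$. Since $E_\xi$ is covered by $2^n$ arcs of length
$2\pi\xi^n$, there is a set $Y_n\subseteq E$ of at most $2^n$ points such that
each point of $E$ is within $2\pi\xi^n$ of $Y_n$. Put
\[
\varphi(z)=\sum_{n\ge0}q^{-n}\sum_{\zeta\in Y_n}(1-\bar\zeta z)^{-\beta}
\qquad(z\in\overline D\setminus E).
\]
As $q>2$, we have $\varphi^{(k)}=O(d^{-\beta-k})$ for each $k$. The real part of
every term is at least $\cos(\beta\pi/2)$ times its modulus. Given $z$, choose
$n$ with $2\xi^{n+1}<d(z)\le2\xi^n$, and then $\zeta\in Y_n$ with
$|z-\zeta|\le9\xi^n$. That one term gives
\[
\re\varphi(z)\ge c\,(q\xi^\beta)^{-n}\ge c'\,d(z)^{-\alpha},
\]
with constants $c,c'>0$. So $g=e^{-\varphi}$, extended by $0$ on $E$, satisfies
the stated estimates and belongs to $A^\infty$. It is outer because the series
for $\varphi$ converges in $H^1$.
\end{proof}

\section{Where the conjecture holds}

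The remaining step follows the plan of \cite[\S3]{ESZ1}. The lemma below is the
elementary fact behind \cite[Lemma 3.1]{ESZ1}, and the substitution
$z\mapsto z^{p^k}$ is the classical way of exploiting the arithmetic of
$E_{1/p}$. We claim no novelty for either.

\begin{lemma}\label{decay}
Let $I$ be a closed ideal of $A^+$, with quotient map $\pi$. If
$f\in I^A\cap A^+$, then $\|\pi(z^nf)\|\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The space $\bigcup_{m\ge0}z^{-m}I$ is stable under multiplication by $z^{\pm1}$,
so its closure is $I^A$. If $u\in I$ and $\|f-z^{-m}u\|<\varepsilon$, then
$\|\pi(z^nf)\|\le\|z^nf-z^{n-m}u\|<\varepsilon$ for all $n\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $f\in I^A\cap S_IH^\infty$, and let $g$ be given by Lemma \ref{flat} for
$E=E_{1/p}$. For $N=p^k$ the map $z\mapsto z^N$ sends $E$ into itself, so
$d(z^N)\le Nd(z)$ on $\overline D$. Theorem \ref{div} therefore gives
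$g(z^N)f\in I$, that is,
\[
g(0)\,\pi(f)=-\sum_{n\ge1}\hat g(n)\,\pi(z^{nN}f).
\]
By Lemma \ref{decay} the right side tends to $0$ as $k\to\infty$. Since
$g(0)\ne0$, it follows that $f\in I$.
\end{proof}

\section{Where the conjecture breaks down}

From the preceding sections we need only Lemma \ref{flat}. We start with a fact
that goes back to Kershner \cite{Ke}, and recall its usual proof (compare
\cite{S}).

\begin{lemma}\label{raj}
There is a probability measure $\sigma$ on $E_{2/5}$ such that
$\hat\mu(n)\to0$ as $|n|\to\infty$ for every complex measure $\mu\ll\sigma$.
\end{lemma}

\begin{proof}
Let $\xi=2/5$, and define $\sigma$ by taking the digits $\varepsilon_k$
independent and equal to $0$ or $1$ with probability $\frac12$. Trigonometric
polynomials are dense in $L^1(\sigma)$, so it suffices to treat $\mu=\sigma$.
For $|n|\ge2$ write $|n|(1-\xi)=s\xi^{-m}$ with $1\le s<5/2$ and $m\ge0$ an
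integer. Then
\[
|\hat\sigma(n)|=\prod_{k\ge0}\big|\cos\big(\pi n(1-\xi)\xi^k\big)\big|
\le\prod_{k=0}^m|\cos(\pi s\xi^{-k})|.
\]
If $\hat\sigma(n)\not\to0$, some limit point $s\ge1$ of these numbers satisfies
$\prod_{k\ge0}|\cos(\pi s\xi^{-k})|>0$. Then $s(5/2)^k-a_k\to0$ for suitable
integers $a_k$. For all large $k$ this forces $a_k\ne0$ and $2a_{k+1}=5a_k$.
Such an $a_k$ is divisible by every power of $2$, which is impossible.
\end{proof}

We next prove the case of \cite[Theorem 4.1]{ESZ1} that is needed here. The
device of multiplying by a function of $z^N\bar u$, in order to force $z^N$ close
to $u$ on the support, comes from Kaufman's method \cite{Kau}. Since decay is
required on one side only, an analytic polynomial is enough.

\begin{theorem}\label{kron}
There are a Kronecker set $E\subseteq E_{2/5}$ and a distribution $T$ supported
in $E$ such that $\langle T,1\rangle\ne0$ and $\langle T,z^n\rangle\to0$ as
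$n\to+\infty$. Moreover, $z^N\to1$ uniformly on $E$ along some sequence of
integers $N\to+\infty$.
\end{theorem}

\begin{proof}
Put $\omega(n)=1$ for $n\ge0$ and $\omega(n)=1/|n|$ for $n<0$. Let $X$ be the
Banach space of distributions $T$ such that $\omega(n)\langle T,z^n\rangle\to0$
as $|n|\to\infty$, with the norm $\|T\|_X=\sup_n\omega(n)|\langle T,z^n\rangle|$.
Convergence in $X$ implies convergence as distributions. By Lemma \ref{raj},
every measure $\mu\ll\sigma$ lies in $X$, and
\begin{equation}\label{shift}
\|\mu\|_X\le|\mu|(\Gamma),\qquad\lim_{N\to+\infty}\|z^N\mu\|_X=0.
\end{equation}
For the limit, note that $\langle\mu,z^{n+N}\rangle$ is uniformly small when
$n\ge-N/2$, while $\omega(n)\le2/N$ when $n<-N/2$.

Take a countable dense set of continuous unimodular functions on $E_{2/5}$ that
contains the constant $1$. List it as $u_1,u_2,\dots$, with every member repeated
infinitely often. Starting from $\mu_0=\sigma$, we define measures
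$\mu_j\ll\sigma$ by induction. Runge's theorem provides a polynomial $P$ such
that $P(0)=1$ and
\[
|P(w)|\cdot|\mu_{j-1}|(\Gamma)\le2^{-j-2}\qquad(w\in\Gamma,\ |w-1|\ge1/j).
\]
For an integer $N$ still to be chosen, let
\[
K_j=\{z\in E_{2/5}:|z^N-u_j(z)|\le1/j\},\qquad
\mu_j=1_{K_j}\,P(z^N\bar u_j)\,\mu_{j-1}.
\]
Then
\[
\mu_j-\mu_{j-1}=\sum_{k\ge1}\hat P(k)\,z^{kN}\bar u_j^{\,k}\mu_{j-1}
-(1-1_{K_j})\,P(z^N\bar u_j)\,\mu_{j-1}.
\]
The last term has total variation at most $2^{-j-2}$ for every $N$. The sum is
finite, so by \eqref{shift} it tends to $0$ in $X$ as $N\to+\infty$. Choose
$N=N_j\ge j$ so that $\|\mu_j-\mu_{j-1}\|_X\le2^{-j-1}$.

The measures $\mu_j$ converge to some $T\in X$ with $\|T-\sigma\|_X\le\frac12$.
Thus $\langle T,1\rangle\ne0$, and $\langle T,z^n\rangle\to0$ as $n\to+\infty$.
The closed set $K_j$ carries $\mu_k$ for all $k\ge j$, so $T$ is supported in
$E=\bigcap_jK_j$. On $E$ we have $|z^{N_j}-u_j|\le1/j$ for every $j$. The indices
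with $u_j=1$ give the last assertion. Finally, $E$ is totally disconnected, so a
continuous unimodular function on $E$ has a continuous argument, and hence a
continuous unimodular extension to $E_{2/5}$. It follows that $E$ is a Kronecker
set.
\end{proof}

The last ingredient is a successive approximation of the kind familiar from the
open mapping theorem. It stands in for interpolation by $A^+$ on Helson sets,
which goes back to Wik \cite{W}.

\begin{lemma}\label{one}
Let $J$ be a closed ideal of $A(\Gamma)$ with set of common zeros $E$. Suppose
that $z^N\to1$ uniformly on $E$ along a sequence $N\to+\infty$. Then for each
$m\ge0$ there is $u\in z^mA^+$ with $\|u\|\le2$ and $1-u\in J$.
\end{lemma}

\begin{proof}
Throughout, $N$ runs along the given sequence. Let $\chi$ be a smooth function
supported in $[-1,1]$ and equal to $1$ near $0$. For $0<\eta<1$ put
$\psi(e^{it})=(1-e^{it})\chi(t/\eta)$, $|t|\le\pi$. Both $\psi$ and its
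derivative have $L^2$ norm $O(\sqrt\eta)$, so $\|\psi\|=O(\sqrt\eta)$ by the
Cauchy--Schwarz inequality. For large $N$ the function $1-z^N-\psi(z^N)$
vanishes near $E$, and so lies in $J$ by (W). Since $\|\psi(z^N)\|=\|\psi\|$ and
$\eta$ is arbitrary, $\dist(1-z^N,J)\to0$.

Given $b\in A(\Gamma)$, let $a$ be obtained from $z^Nb$ by deleting the
frequencies below $m$. Then $a\in z^mA^+$ and $\|a\|\le\|b\|$. As $N\to+\infty$
we have $\|z^Nb-a\|\to0$, and hence $\dist(b-a,J)\to0$. Starting with $b_0=1$, we
can therefore choose $a_k\in z^mA^+$ and $b_{k+1}\in A(\Gamma)$ such that
\[
\|a_k\|\le\|b_k\|,\qquad\|b_{k+1}\|\le2^{-k-1},\qquad b_k-a_k-b_{k+1}\in J.
\]
The function $u=\sum_{k\ge0}a_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Take $E$ and $T$ from Theorem \ref{kron}, and let $g$ be given by Lemma
\ref{flat} for this set. Let $I$ be the closure of $gA^+$. Then $h(I)=E$, and
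$S_I=1$ because $g$ is outer. The functional
\[
\ell(u)=\sum_{n\ge0}\hat u(n)\langle T,z^n\rangle
\]
is continuous on $A^+$. By (D), $\ell(z^ng)=\langle T,z^ng\rangle=0$ for all
$n\ge0$, so $\ell$ vanishes on $I$.

Choose $m$ with $2\sup_{n\ge m}|\langle T,z^n\rangle|<|\langle T,1\rangle|$, and
let $u$ be given by Lemma \ref{one} for $J=I^A$. Then $|\ell(u)|<|\ell(1)|$.
Hence $1-u$ belongs to $I^A\cap H^\infty$ but not to $I$.
\end{proof}

\section{A further application}

Theorems \ref{pos} and \ref{neg} are now proved. A few more lines recover the
general criterion \cite[Theorem 3.2]{ESZ1}, which covers in particular the ideals
with countable hull. The $w^*$ topology is that of $A^+$ as the dual of $c_0$.

\begin{theorem}[\cite{ESZ2}]
Let $E\subseteq\Gamma$ be closed, and suppose that the functions of $A^\infty$
vanishing on $E$ with all their derivatives are $w^*$-dense in $A^+$. Then
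Conjecture 1 holds for every closed ideal $I$ such that the perfect part of
$h(I)\cap\Gamma$ lies in $E$.
\end{theorem}

\begin{proof}
The hypothesis forces $E$ to have measure zero. Let $f\in I^A\cap S_IH^\infty$,
and let $\ell$, $F$ and $V$ be as in the proof of Theorem \ref{div}. We must show
that $\ell(f)=0$. By Lemma \ref{decay}, $\ell(z^nf)\to0$. Let
$Z\subseteq h(I)\cap\Gamma$ be the closed set of points across which $F$ does not
extend holomorphically.

Suppose that $\zeta$ is isolated in $Z$, and let $R$ be the principal part of $F$
at $\zeta$. Since $F-R$ is bounded near $\zeta$ and $R$ vanishes at infinity,
Lemma \ref{growth} applies to $R$, the set $\{\zeta\}$ and every nonzero
$v\in V$. Thus $G=(z-\zeta)^3R$ is bounded on $\{1\le|z|\le2\}\setminus\{\zeta\}$,
and $vG\in H^\infty$ for all $v\in V$. Letting $v\to1$ in $H^2$ gives
$G|_D\in H^2$, and so $G|_D\in H^\infty$ because its boundary values are bounded.
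Hence $\zeta$ is a pole of $F$. This is impossible, since
$(r-1)F(r\zeta)\to0$ as $r\downarrow1$ by \eqref{ext}.

So $Z$ has no isolated point, and therefore $Z\subseteq E$. If $Z$ is empty, then
$F=0$ by Liouville's theorem, and $\ell(f)=0$. Otherwise, note that the proof of
Theorem \ref{div} used the inclusion $h(I)\cap\Gamma\subseteq E$ only to make $F$
holomorphic off $E$. It thus gives $\sum_n\hat g(n)\ell(z^nf)=0$ for every
$g\in A^\infty$ vanishing on $E$ with all its derivatives. This sum is a
$w^*$-continuous function of $g$, so it also vanishes for $g=1$.
\end{proof}

\end{document}
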